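\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\G}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\begin{document}

\title[Sharp Balian--Low theorems for Gabor spaces]{Sharp Balian--Low theorems for Gabor spaces with additional time-frequency shift invariance}
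\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Balian--Low Theorem, additional shift invariance, Gabor Riesz sequences, irrational density, large sieve}

\begin{abstract}
We determine how well the window of a Gabor Riesz sequence can be localized if its Gabor space is invariant under a time-frequency shift outside the lattice. Let $\HH^s$ consist of the functions which lie, together with their Fourier transforms, in the Sobolev space $H^s$. On the real line, for any lattice of density at most one, such a window exists in $\HH^s$ exactly when $s<1$ if the density is rational, and exactly when $s<1/2$ if it is irrational. On $\R^d$, the smallest exponent that excludes additional invariance for all lattices is $s=d$. In particular, for $d\ge2$ a finite uncertainty product does not exclude it. The obstructions also hold for windows in the Feichtinger algebra, on every lattice and in every dimension.
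\end{abstract}

\maketitle

\section{Introduction}

A window that generates a Gabor Riesz basis of $L^2(\R)$ is poorly localized in time or in frequency. In terms of the spaces
\[
\HH^s(\R^d)=\Big\{f\in L^2(\R^d):\ \int|x|^{2s}|f(x)|^2\,dx+\int|\omega|^{2s}|\widehat f(\omega)|^2\,d\omega<\infty\Big\},
\]
the Balian--Low Theorem \cite{Bal81,Low85,Dau90} says that the window is not in $\HH^1(\R)$, that is, its uncertainty product is infinite. By the Amalgam Balian--Low Theorem \cite{BHW95}, it is not in the Wiener amalgam space $W(C,\ell^1)$ either, and hence not in the Feichtinger algebra $S_0(\R)$.

For $z=(u,\eta)\in\R^{2d}$ let $\pi(z)f(x)=e^{2\pi i\eta\cdot x}f(x-u)$, and let $\sigma(z,z')=\eta\cdot u'-\eta'\cdot u$ be the symplectic form. A \emph{lattice} is a discrete subgroup $\Lambda\subset\R^{2d}$ of any rank. The density of a full rank lattice is the reciprocal of its covolume. For $\varphi=(\varphi_1,\dots,\varphi_r)\in L^2(\R^d)^r$, the Gabor system is $(\varphi,\Lambda)=\{\pi(\lambda)\varphi_j\}_{\lambda\in\Lambda,\,j\le r}$, and its closed linear span is the Gabor space $\G(\varphi,\Lambda)$. The system is a \emph{Riesz sequence} with bounds $0<A\le B<\infty$ if
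\[
A\|c\|^2\le\Big\|\sum_{\lambda,j}c_{\lambda,j}\,\pi(\lambda)\varphi_j\Big\|^2\le B\|c\|^2
\]
for all finite sequences $c$. We write $\|\varphi\|_\Lambda^2\in[0,\infty]$ for the best upper bound.

The question is how much localization forces the invariance set
\[
\cI(\varphi,\Lambda)=\{z\in\R^{2d}:\ \pi(z)\varphi_j\in\G(\varphi,\Lambda)\text{ for all }j\}
\]
of a Riesz sequence to equal $\Lambda$. For $d=r=1$ and rational density, Cabrelli, Molter and Pfander \cite{CMP16} showed that $\varphi\in S_0(\R)$ suffices. Their theorem was later proved for $\HH^1(\R)$ and rational density \cite{CLPP19}, and for $S_0(\R)$ and arbitrary density \cite{CLPV23}. The case of $\HH^1(\R)$ and irrational density was left open in \cite{CLPV23}.

To treat the classical and the amalgam condition together, we set
\[
\cC_\Lambda=\Big\{f\in L^2(\R^d):\ \|f\|_\Lambda<\infty,\ \lim_{z\to0}\|\pi(z)f-f\|_\Lambda=0\Big\}.
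\]
This space contains $S_0(\R^d)$ for every lattice, and $W(C,\ell^1)$ for $\Lambda=\alpha\Z^d\times\beta\Z^d$; see Section~\ref{sec:tool}. On the real line we answer the question for every lattice. Recall that Riesz sequences exist only for densities at most one \cite{Hei07}.

\begin{theorem}\label{thm:line}
Let $\Lambda\subset\R^2$ be a full rank lattice of density at most one. Set $s_\Lambda=1$ if the density is rational and $s_\Lambda=1/2$ if it is irrational.
\begin{enumerate}
\item[(i)] If $\varphi\in\HH^{s_\Lambda}(\R)+\cC_\Lambda$ and $(\varphi,\Lambda)$ is a Riesz sequence, then $\pi(z)\varphi\notin\G(\varphi,\Lambda)$ for all $z\notin\Lambda$.
\item[(ii)] There is $\varphi\in\bigcap_{s<s_\Lambda}\HH^s(\R)$ such that $(\varphi,\Lambda)$ is orthonormal and $\pi(z)\varphi\in\G(\varphi,\Lambda)$ for some $z\notin\Lambda$.
\end{enumerate}
\end{theorem}

Thus in the open case, finite first moments of $|\varphi|^2$ and $|\widehat\varphi|^2$ already suffice.

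In higher dimensions, irrationality is replaced by a condition going back to Khintchine, see \cite[Chapter~V]{Cas57}. Let $\Lambda$ have full rank and basis $\lambda_1,\dots,\lambda_{2d}$, and let $\Theta=(\sigma(\lambda_i,\lambda_j))_{i,j}$. We call $\Lambda$ \emph{nonsingular} if there are $\delta>0$ and arbitrarily large $K$ with
\begin{equation}\label{eq:nonsing}
\dist_\infty(\Theta k,\Z^{2d})\ge\delta/K\qquad\text{for all }k\in\Z^{2d},\ 0<|k|_\infty\le K .
\end{equation}
This does not depend on the basis. Almost every lattice is nonsingular, and for $d=1$ so is every lattice of irrational density (Lemma~\ref{lem:nonsing}).

\begin{theorem}\label{thm:main}
Let $d\ge1$ and $1\le n\le2d$.
\begin{enumerate}
\item[(i)] Let $\Lambda\subset\R^{2d}$ be a lattice of rank $n$. Let $s=n/2$ or, if $\Lambda$ is nonsingular, $s=d/2$. If $\varphi_1,\dots,\varphi_r\in\HH^s(\R^d)+\cC_\Lambda$ and $(\varphi,\Lambda)$ is a Riesz sequence, then $\cI(\varphi,\Lambda)$ is a lattice and the index $[\cI(\varphi,\Lambda):\Lambda]$ divides $r$. In particular, $\cI(\varphi,\Lambda)=\Lambda$ if $r=1$.
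\item[(ii)] There are a lattice $\Lambda$ of rank $n$ and a single window $\varphi\in\bigcap_{s<n/2}\HH^s(\R^d)$ such that $(\varphi,\Lambda)$ is orthonormal and $\cI(\varphi,\Lambda)\ne\Lambda$. The same holds for some nonsingular lattice and some $\varphi\in\bigcap_{s<d/2}\HH^s(\R^d)$.
\end{enumerate}
\end{theorem}

For Riesz bases of $L^2(\R^d)$, the Balian--Low Theorem holds with $\HH^1$ for all $d$ and all lattices, see \cite{CP26} and the references there. By part (ii), its subspace version is false for every $d\ge2$, and the correct space is $\HH^d$.

The obstructions are quantitative. Let $\Omega_{R,L}=[-R,R]^d\times[-L,L]^d$ and
\begin{align*}
\cT_\varphi(R,L)&=\sum_{j=1}^r\Big(\int_{|x|>R}|\varphi_j(x)|^2\,dx+\int_{|\omega|>L}|\widehat{\varphi}_j(\omega)|^2\,d\omega\Big),\\
\cN_\Lambda(R,L)&=\Big\|\big(e^{2\pi i\sigma(\lambda,\lambda')}\big)_{\lambda,\lambda'\in\Lambda\cap\Omega_{R,L}}\Big\|_{\ell^2\to\ell^2}\ \le\ \#(\Lambda\cap\Omega_{R,L}).
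\end{align*}

\begin{theorem}\label{thm:tail}
Let $\Lambda\subset\R^{2d}$ be a lattice and let $(\varphi,\Lambda)$ be a Riesz sequence with $r$ windows and bounds $A,B$. Then $\cI(\varphi,\Lambda)$ is a group. If $[\cI(\varphi,\Lambda):\Lambda]$ is infinite or does not divide $r$, then
\[
\cT_\varphi(R,L)\ \ge\ \frac{c_d\,B\,(A/B)^{6d+6}}{\cN_\Lambda(R,L)}\qquad\text{for all }R,L\ge1,
\]
where $c_d>0$ depends only on $d$.
\end{theorem}

\begin{remark}
Since $\cN_\Lambda(R,L)\le C_\Lambda(RL)^d$, the choice $R^a=L^b\to\infty$ shows that in the situation of Theorem~\ref{thm:tail} some window satisfies
\[
\int|x|^a|\varphi_j(x)|^2\,dx+\int|\omega|^b|\widehat\varphi_j(\omega)|^2\,d\omega=\infty
\]
whenever $a,b>0$ and $\frac1a+\frac1b\le\frac1d$.

For $d\ge2$, the exponents in Theorem~\ref{thm:main} are optimal for the stated classes of lattices. We do not determine the critical exponent of each individual lattice in that case.
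\end{remark}

One motivation in \cite{CMP16,CLPV21} comes from multicarrier communications, where a channel applies time-frequency shifts and so moves energy out of the transmission space $\G(\varphi,\Lambda)$. The size of this loss was found in \cite{CLPV21} for $d=1$, rational density and $\varphi\in\HH^1(\R)$. We obtain it for all full rank lattices.

\begin{corollary}\label{cor:dist}
In Theorem~\ref{thm:main}(i), let $r=1$ and $n=2d$. Then there is $c>0$ with
\[
\dist\big(\pi(z)\varphi,\G(\varphi,\Lambda)\big)\ge c\,\dist(z,\Lambda),\qquad z\in\R^{2d}.
\]
If $\varphi\in\HH^1(\R^d)$, the reverse inequality holds with another constant.
\end{corollary}

\subsubsection*{Related work}
The theorem of \cite{CMP16} was extended to symplectic lattices of rational density in higher dimensions in \cite{CMP15}. These two papers rely on the Zak transform, as does the paper of Caragea, Lee, Pfander and Philipp \cite{CLPP19}, which follows Gautam \cite{Gau08} in using functions of vanishing mean oscillation. Caragea, Lee, Philipp and Voigtlaender \cite{CLPV23} reach irrational densities through the known traces of projections in the irrational rotation algebra. We too turn the additional invariance into a projection, but ours need not belong to that $C^*$-algebra. We regularize it with an operator version of the averaging method of Brezis and Nirenberg \cite{BN95}.

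Theorem~\ref{thm:tail} is modeled on the estimate $\cT_\varphi(R,L)\ge c/(RL)$ of Nitzan and Olsen \cite{NO13} for Riesz bases on $\Z^2$; see \cite{Tem16} for $\Z^{2d}$. The idea of comparing the window with a version smoothed at the scales $R$ and $L$ is theirs.

For lattices of pure translations, Balian--Low theorems under additional invariance were proved by Aldroubi, Sun and Wang \cite{ASW11}. The sharp exponent there is $1/2$, by a theorem of Hardin, Northington and Powell \cite{HNP18} in which the divisibility condition on the index already appears. Caragea and Pfander \cite{CP26} recently found lattice dependent thresholds for a different problem, the existence of Gabor frames for $L^2(\R^d)$.

\subsubsection*{Organisation of the paper}
Section~\ref{sec:tool} introduces the operators that take the place of the Zak transform. Section~\ref{sec:proof} proves Theorem~\ref{thm:tail}, part (i) of Theorems~\ref{thm:line} and~\ref{thm:main}, and Corollary~\ref{cor:dist}. The examples of Section~\ref{sec:examples} prove part (ii) of both theorems.

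\section{Covariant operators}\label{sec:tool}

The symmetric shifts $\rho(u,\eta)=e^{-\pi iu\cdot\eta}\pi(u,\eta)$ satisfy
\[
\rho(z)\rho(z')=e^{\pi i\sigma(z,z')}\rho(z+z')=e^{2\pi i\sigma(z,z')}\rho(z')\rho(z).
\]
Fix lattices $\Lambda\subseteq\Gamma$ with $N=[\Gamma:\Lambda]<\infty$, and a set $\mathcal R\ni0$ of representatives of $\Gamma/\Lambda$. Let $\cH=\ell^2(\Gamma;\CC^r)$, with standard basis $\delta_{\gamma,j}$, and let $\Pi$ be the orthogonal projection onto $\ell^2(\Lambda;\CC^r)$. For $\gamma\in\Gamma$, $t\in\R^{2d}$ and $f\in L^2(\R^d)^r$ with $\|f\|_\Lambda<\infty$, define
\[
\tau_\gamma\delta_{\kappa,j}=e^{\pi i\sigma(\gamma,\kappa)}\delta_{\gamma+\kappa,j},\qquad
\chi_t\delta_{\kappa,j}=e^{2\pi i\sigma(\kappa,t)}\delta_{\kappa,j},\qquad
D_f\delta_{\kappa,j}=\rho(\kappa)f_j .
\]
The unitaries $\tau_\gamma$ multiply in the same way as the $\rho(\gamma)$, and
\begin{equation}\label{eq:intertwine}
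D_f\tau_\gamma=\rho(\gamma)D_f,\qquad D_{\rho(t)f}=\rho(t)D_f\chi_t .
\end{equation}
We have $\|D_f\Pi\|=\|f\|_\Lambda=\|\pi(t)f\|_\Lambda$. Splitting $\Gamma$ into cosets gives $\|D_f\|\le\sqrt N\|f\|_\Lambda$.

A bounded operator $X$ on $\cH$ is \emph{$\Lambda$-covariant} if it commutes with all $\tau_\lambda$, $\lambda\in\Lambda$. In terms of its $r\times r$ matrix blocks $X(\gamma,\gamma')$, this means that
\[
x(\gamma,\gamma')=e^{\pi i\sigma(\gamma,\gamma')}X(\gamma,\gamma')
\quad\text{satisfies}\quad x(\gamma+\lambda,\gamma'+\lambda)=x(\gamma,\gamma'),\quad\lambda\in\Lambda .
\]
We define $\Gamma$-covariance in the same way. The \emph{symbol} of a $\Lambda$-covariant $X$ assigns to $\kappa\in\Gamma$ the matrix $\widetilde X(\kappa)$ on $\ell^2(\Gamma/\Lambda;\CC^r)$ which has the block $x(\gamma+\kappa,\gamma)$ in position $(\gamma+\kappa+\Lambda,\gamma+\Lambda)$ for each $\gamma\in\mathcal R$, and zeros elsewhere. It has at most one nonzero block in each row and column, so $\|\widetilde X(\kappa)\|\le\|X\|$. Moreover $\widetilde{X^*}(\kappa)=\widetilde X(-\kappa)^*$. We call $X$ \emph{banded} if its symbol has finite support. For banded $X$ and $Y$, matrix multiplication gives
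\begin{equation}\label{eq:product}
\widetilde{XY}(\gamma)=\sum_{\kappa+\kappa'=\gamma}e^{-\pi i\sigma(\kappa,\kappa')}\,\widetilde X(\kappa)\widetilde Y(\kappa').
\end{equation}
For any $\Lambda$-covariant $X$ we put
\[
\|X\|_2^2=\sum_{\kappa\in\Gamma}\|\widetilde X(\kappa)\|_{\rm HS}^2=\sum_{\gamma\in\mathcal R}\sum_{j=1}^r\|X\delta_{\gamma,j}\|^2 .
\]
The first expression shows that $\|X^*\|_2=\|X\|_2$, and the second that $\|YX\|_2\le\|Y\|\,\|X\|_2$.

On vectors supported in a box, $\|X\|_2$ controls the action of $X$, and noncommutativity improves the constant. Bounds of a similar kind for operators that commute or anticommute in pairs appear in \cite{HO22}.

\begin{lemma}\label{lem:local}
Let $X$ be $\Lambda$-covariant and $m\in\N$. If $c\in\cH$ is supported in a translate of $m\Omega_{R,L}$, then
\[
\|Xc\|\le(2m)^d\,\cN_\Lambda(R,L)^{1/2}\,\|X\|_2\,\|c\| .
\]
\end{lemma}

\begin{proof}
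Write $\cN=\cN_\Lambda(R,L)$ and consider $Y=\sum_{\lambda\in\Lambda}a_\lambda\tau_\lambda$. Assume first that $a$ is supported in $\Omega_{R,L}$. For $v\in\cH$ set $v_\lambda=\overline{a_\lambda}\,\tau_\lambda^*v$. Since $\tau_\lambda^*\tau_{\lambda'}=e^{2\pi i\sigma(\lambda',\lambda)}\tau_{\lambda'}\tau_\lambda^*$,
\[
\|Yv\|^2=\sum_{\lambda,\lambda'}e^{2\pi i\sigma(\lambda',\lambda)}\langle v_\lambda,v_{\lambda'}\rangle\le\cN\sum_\lambda\|v_\lambda\|^2=\cN\,\|a\|^2\|v\|^2 .
\]
The same bound holds if $a$ is supported in a translate of $\frac12\Omega_{R,L}$, as we see by multiplying $Y$ by $\tau_{-\lambda_0}$ with $\lambda_0\in\supp a$. A translate of $m\Omega_{R,L}$ is covered by $(2m)^{2d}$ such sets. For $a$ supported there, the Cauchy--Schwarz inequality gives $\|Y\|\le(2m)^d\cN^{1/2}\|a\|$.

Now write $c=\sum_{\gamma\in\mathcal R,\,j}Y_{\gamma,j}\delta_{\gamma,j}$ with operators $Y_{\gamma,j}$ of this last kind. The squared norms of their coefficient sequences add up to $\|c\|^2$. By covariance $Xc=\sum Y_{\gamma,j}X\delta_{\gamma,j}$, and another use of the Cauchy--Schwarz inequality finishes the proof.
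\end{proof}

\begin{lemma}\label{lem:sieve}
If $\Lambda$ and $s$ are as in Theorem~\ref{thm:main}(i), then
\[
\liminf_{R\to\infty}R^{-2s}\cN_\Lambda(R,R)<\infty .
\]
\end{lemma}

\begin{proof}
For $s=n/2$ it suffices to count lattice points. Let $\Lambda$ be nonsingular, $n=2d$, and let $K$ satisfy \eqref{eq:nonsing}. We use Gallagher's proof of the large sieve \cite{Gal67}. Put $S=\Z^n\cap[-K/2,K/2]^n$, $\varepsilon=\delta/K$ and $p(x)=\sum_{k\in S}a_ke^{2\pi ik\cdot x}$. Applying the inequality $|f(0)|^2\le\frac2\varepsilon\int_0^\varepsilon(|f|^2+\varepsilon^2|f'|^2)$ in each variable gives
\[
|p(x)|^2\le(2/\varepsilon)^n\sum_{\alpha\in\{0,1\}^n}\varepsilon^{2|\alpha|}\int_{x+[0,\varepsilon)^n}|\partial^\alpha p|^2 .
\]
By \eqref{eq:nonsing}, the cubes $\Theta\ell+[0,\varepsilon)^n$, $\ell\in S$, are disjoint modulo $\Z^n$. Hence
\[
\sum_{\ell\in S}|p(\Theta\ell)|^2\le(2K/\delta)^n(1+\pi^2\delta^2)^n\|a\|^2 ,
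\]
so the matrix $(e^{2\pi ik\cdot\Theta\ell})_{k,\ell\in S}$ has norm $O(K^d)$. For a constant $c>0$ depending only on the basis, it contains the matrix defining $\cN_\Lambda(cK,cK)$ as a submatrix.
\end{proof}

\begin{lemma}\label{lem:nonsing}
Every lattice of irrational density in $\R^2$ is nonsingular. For every $d$, the lattice $M\Z^{2d}$ is nonsingular for almost every $M\in GL_{2d}(\R)$.
\end{lemma}

\begin{proof}
For $d=1$ the off-diagonal entries of $\Theta$ are $\pm\theta$, where $\theta$ is the covolume. If $\theta$ is irrational, there are reduced fractions with $|\theta-p/q|<q^{-2}$ and $q$ arbitrarily large. Then $\dist(\ell\theta,\Z)\ge1/(2q)$ for $0<|\ell|\le q/2$, which gives \eqref{eq:nonsing} with $K=q/2$ and $\delta=1/4$.

Let $n=2d\ge4$. The map $M\mapsto\Theta$ is a submersion into the skew-symmetric matrices, so it suffices to consider a random skew-symmetric $\Theta$ whose entries above the diagonal are independent and uniform modulo $1$. Let $k\in\Z^n$ be primitive and $\ell\in\N$. The homomorphism $\Theta\mapsto\ell\Theta k$ maps onto the torus $\{x\in\R^n/\Z^n:x\cdot k\in\Z\}$, so $\ell\Theta k$ is uniformly distributed there. Delete a coordinate $i$ with $|k_i|=|k|_\infty$. This maps the torus $|k|_\infty$-to-one onto $\R^{n-1}/\Z^{n-1}$. If $|k|_\infty\le K$ and $\delta\le1/2$, the map is injective on the set where $\dist_\infty(x,\Z^n)<\delta/K$, so that set has measure at most $(2\delta/K)^{n-1}/|k|_\infty$. Summing over $k$ and over $\ell\le K/|k|_\infty$, we find that \eqref{eq:nonsing} fails with probability at most
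\[
(2\delta)^{n-1}K^{2-n}\sum_{0<|k|_\infty\le K}|k|_\infty^{-2}\le C_n\delta^{n-1}.
\]
By Fatou's lemma, the same bound holds for the probability that it fails for all large $K$. Now let $\delta\to0$.
\end{proof}

Finally we justify the inclusions in $\cC_\Lambda$ stated above. One has $\|f\|_\Lambda\le C\|f\|_{S_0}$ for every lattice, and $\|f\|_\Lambda\le C\|f\|_{W(C,\ell^1)}$ for $\Lambda=\alpha\Z^d\times\beta\Z^d$, and time-frequency shifts act strongly continuously on both spaces \cite[Chapters 6 and 12]{Gro01}. If $d=1$ and $\alpha\beta\in\Q$, then $\alpha\Z\times\beta\Z$ is commensurable with $\alpha\Z\times\alpha^{-1}\Z$, so $\|f\|_\Lambda\le C\|Z_\alpha f\|_\infty$ for the Zak transform $Z_\alpha$. In this case $\cC_\Lambda$ contains all $f$ with continuous $Z_\alpha f$, which is the second class of windows considered in \cite{CMP16}.

\section{Proof of the obstructions}\label{sec:proof}

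Let $(\varphi,\Lambda)$ be a Riesz sequence with $r$ windows and bounds $A,B$. We abbreviate $\G=\G(\varphi,\Lambda)$ and $\cI=\cI(\varphi,\Lambda)$. The letter $C$ denotes constants that depend only on $d$.

\subsubsection*{Step 1. Reduction to a lattice of finite index over $\Lambda$}

Time-frequency shifts commute up to scalars, so $z\in\cI$ if and only if $\pi(z)\G\subseteq\G$. Thus $\cI$ is a closed semigroup containing $\Lambda$. The function
\[
z\longmapsto\sum_{\lambda,j}|\langle\pi(z)\varphi_1,\pi(\lambda)\varphi_j\rangle|^2
\]
on $\R^{2d}/\Lambda$ is uniformly continuous by the upper Riesz bound, and integrable by the orthogonality relations of the short-time Fourier transform. Hence it vanishes at infinity. On $\cI/\Lambda$ it is at least $A\|\varphi_1\|^2$. So $\cI/\Lambda$ is a compact subsemigroup of a group, and therefore a compact group. It is either finite or contains a circle, and a circle has a subgroup of order $r+1$.

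Through Step~6 we assume that $[\cI:\Lambda]$ is infinite or does not divide $r$. We can then fix a lattice $\Gamma$ with
\[
\Lambda\subset\Gamma\subseteq\cI,\qquad N=[\Gamma:\Lambda]<\infty,\qquad N\nmid r ,
\]
and use the notation of Section~\ref{sec:tool} for this pair.

\subsubsection*{Step 2. A partial isometry}

For $f,g\in L^2(\R^d)^r$ with $\|f\|_\Lambda,\|g\|_\Lambda<\infty$, the operator
\[
W_{f,g}=N^{-1/2}D_f^*D_g\Pi
\]
is $\Lambda$-covariant. We have $\|W_{f,g}\|_2^2=N^{-1}\sum_{\gamma\in\Gamma}\sum_{i,j}|\langle g_j,\rho(\gamma)f_i\rangle|^2$, which is symmetric in $f$ and $g$. With $\|g\|^2=\sum_j\|g_j\|^2$ we obtain
\begin{equation}\label{eq:Wbounds}
\|W_{f,g}\|\le\|f\|_\Lambda\|g\|_\Lambda,\qquad\|W_{f,g}\|_2=\|W_{g,f}\|_2\le\|f\|_\Lambda\|g\| ,
\end{equation}
and \eqref{eq:intertwine} gives
\begin{equation}\label{eq:Wshift}
\chi_t^*W_{f,g}\chi_t=W_{\pi(t)f,\pi(t)g}.
\end{equation}

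Let $W=W_{\varphi,\varphi}$. Since $\rho(\gamma)\G=\G$ for $\gamma\in\Gamma$, the system $(\varphi,\Gamma)$ is a union of $N$ Riesz bases of $\G$ with bounds $A,B$. Hence $NA\|v\|^2\le\|D_\varphi^*v\|^2\le NB\|v\|^2$ for $v\in\G$, and so
\[
A^2\Pi\le W^*W\le B^2\Pi .
\]
Define the $\Lambda$-covariant operators
\[
G=W^*W+A^2(I-\Pi),\qquad V=WG^{-1/2},\qquad P=VV^* .
\]
Then $V^*V=\Pi$, and $P$ is the orthogonal projection onto the range $D_\varphi^*\G$ of $W$. By \eqref{eq:intertwine} this range is invariant under all $\tau_\gamma$, $\gamma\in\Gamma$. So $P$ is even $\Gamma$-covariant.

\subsubsection*{Step 3. Banded approximations}

The next proposition shows that the relations $V^*V=\Pi$ and $VV^*=P$ cannot hold for banded operators, not even approximately.

\begin{proposition}\label{prop:key}
Let $\Lambda\subseteq\Gamma$ be any lattices with $[\Gamma:\Lambda]=N<\infty$. Let $V_0$ be a banded $\Lambda$-covariant operator and $P_0$ a banded self-adjoint $\Gamma$-covariant operator on $\ell^2(\Gamma;\CC^r)$. If
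\[
\|V_0^*V_0-\Pi\|<\tfrac14\qquad\text{and}\qquad\|V_0V_0^*-P_0\|<\tfrac14,
\]
then $N$ divides $r$.
\end{proposition}

We postpone the proof to Step~6 and first derive the theorems.

Fix $\psi_0\in C_c^\infty([-1,1]^{2d})$ of $L^2$ norm one. For $R,L\ge1$ and $m\in\N$, let
\[
\psi(u,\eta)=(m^2RL)^{-d/2}\,\psi_0\Big(\frac u{mR},\frac\eta{mL}\Big).
\]
This function has norm one and is supported in $m\Omega_{R,L}$. It defines an isometry
\[
J:\cH\to L^2(\R^{2d};\cH),\qquad(Jc)(y)=\psi(\cdot-y)\,c ,
\]
and a projection $E=JJ^*$. Operators on $\cH$ act pointwise on $L^2(\R^{2d};\cH)$, and we set $\Phi(X)=J^*XJ$. The map $\Phi$ multiplies the block $X(\gamma,\gamma')$ by $\int\overline{\psi(\gamma-y)}\psi(\gamma'-y)\,dy$, which is a compactly supported function of $\gamma-\gamma'$ with value $1$ at $0$. Hence $\Phi$ preserves adjoints and both kinds of covariance, maps covariant operators to banded ones, and fixes $\Pi$.

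As in \cite{Rie14}, we measure the failure of multiplicativity by a commutator seminorm,
\[
\osc(X)=\|EX-XE\|=\max\big\{\|(I-E)XJ\|,\ \|(I-E)X^*J\|\big\}.
\]
It satisfies $\osc(XY)\le\osc(X)\|Y\|+\|X\|\osc(Y)$, and $\osc(\Pi)=0$ since $\Pi J=J\Pi$. Furthermore,
\[
\|\Phi(X^*X)-\Phi(X)^*\Phi(X)\|=\|J^*X^*(I-E)XJ\|\le\osc(X)^2 .
\]
Apply this to $X=V$ and $X=V^*$. If $\osc(V)<1/2$, then $V_0=\Phi(V)$ and $P_0=\Phi(P)$ would satisfy the hypotheses of Proposition~\ref{prop:key}. As $N\nmid r$, we conclude that $\osc(V)\ge1/2$.

We pass from $V$ back to $W$. We have $\osc(G)\le2B\osc(W)$ and, for $x\ge0$, $\osc((G+x)^{-1})\le(A^2+x)^{-2}\osc(G)$. The formula $G^{-1/2}=\frac1\pi\int_0^\infty(G+x)^{-1}x^{-1/2}\,dx$ therefore gives $\osc(G^{-1/2})\le\frac12A^{-3}\osc(G)$. It follows that
\[
\osc(V)\le(A^{-1}+B^2A^{-3})\osc(W)\le2B^2A^{-3}\osc(W).
\]
Consequently, for all $R$, $L$ and $m$,
\begin{equation}\label{eq:lower}
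\osc(W)\ge\frac{A^3}{4B^2}.
\end{equation}

\subsubsection*{Step 4. Two upper bounds for the oscillation}

Let $X$ be $\Lambda$-covariant. Each vector $(Jc)(y)$ is supported in a translate of $m\Omega_{R,L}$. Lemma~\ref{lem:local}, applied to $X$ and $X^*$, yields
\begin{equation}\label{eq:osc1}
\osc(X)\le\max\{\|XJ\|,\|X^*J\|\}\le(2m)^d\,\cN_\Lambda(R,L)^{1/2}\,\|X\|_2 .
\end{equation}

Next let $w(t)=\int\psi(y)e^{-2\pi i\sigma(y,t)}\,dy$. Then $|w|^2$ is a probability density, and by scaling
\begin{equation}\label{eq:moment}
\int\big(L|u|+R|\eta|\big)^2\,|w(u,\eta)|^2\,du\,d\eta\le C/m^2 .
\end{equation}
We have $\int(Jc)(y)e^{2\pi i\sigma(y,t)}\,dy=w(t)\chi_tc$. By Plancherel's theorem,
\[
\|(XJ-JX)c\|^2=\int\|(X\chi_t-\chi_tX)c\|^2\,|w(t)|^2\,dt .
\]
Since $(I-E)XJ=(I-E)(XJ-JX)$, and likewise for $X^*$, we obtain
\begin{equation}\label{eq:osc2}
\osc(X)^2\le\int\|\chi_t^*X\chi_t-X\|^2\,|w(t)|^2\,dt .
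\end{equation}

Now let $\varphi=f+h$ with $\|f\|_\Lambda<\infty$. Then $W=W_{f,f}+W_{h,f}+W_{\varphi,h}$. We estimate the first term by \eqref{eq:osc2} and the other two by \eqref{eq:osc1}. Together with \eqref{eq:Wbounds}, \eqref{eq:Wshift} and \eqref{eq:lower}, this gives
\begin{equation}\label{eq:master}
\begin{split}
\frac{A^3}{4B^2}\le{}&2\|f\|_\Lambda\Big(\int\|\pi(t)f-f\|_\Lambda^2\,|w(t)|^2\,dt\Big)^{1/2}\\
&+(2m)^d\,\cN_\Lambda(R,L)^{1/2}\,\big(\|f\|_\Lambda+\|\varphi\|_\Lambda\big)\,\|h\| .
\end{split}
\end{equation}

\subsubsection*{Step 5. Truncation of the window and conclusion}

Write $\varphi=g+b$ with $b\in\cC_\Lambda^r$, where $b=0$ is allowed. Then $\mu=\|g\|_\Lambda+\|b\|_\Lambda$ is finite. Fix an even $a\in C_c^\infty(\R^d)$ with $0\le a\le1$ and $a=1$ on the unit ball. Let $g^{R,L}$ be obtained from $g$ by multiplying first its Fourier transform by $a(\omega/L)$, and then the resulting function by $a(x/R)$. Then
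\[
\|g-g^{R,L}\|\le\|(1-a(\cdot/R))g\|+\|(1-a(\cdot/L))\widehat g\|\le\big(2\,\cT_g(R,L)\big)^{1/2}.
\]
We also have
\[
g^{R,L}=\int k(z)\,\pi(z)g\,dz,\qquad k(u',\eta')=(RL)^d\,\widehat a(Lu')\,\widehat a(R\eta'),
\]
so $\|g^{R,L}\|_\Lambda\le C\|g\|_\Lambda$. For $t=(u,\eta)$ and $z=(u',\eta')$, the product $\pi(t)\pi(z)$ equals $e^{-2\pi i\eta'\cdot u}\pi(t+z)$. Using $1/R\le L$, we get
\begin{align*}
\|\pi(t)g^{R,L}-g^{R,L}\|_\Lambda
&\le\|g\|_\Lambda\Big(\|k(\cdot-t)-k\|_{L^1}+2\pi|u|\int|\eta'|\,|k(z)|\,dz\Big)\\
&\le C\|g\|_\Lambda\big(L|u|+R|\eta|\big).
\end{align*}
Insert $f=g^{R,L}+b$ and $h=g-g^{R,L}$ into \eqref{eq:master}. By \eqref{eq:moment},
\begin{equation}\label{eq:final}
\frac{A^3}{4B^2}\le\frac{C\mu^2}m+C\mu\,\varepsilon_b+C\mu\,m^d\big(\cN_\Lambda(R,L)\,\cT_g(R,L)\big)^{1/2},
\end{equation}
where $\varepsilon_b^2=\int\|\pi(t)b-b\|_\Lambda^2\,|w(t)|^2\,dt$.

For Theorem~\ref{thm:tail}, take $b=0$, so that $\mu^2\le B$ and $\varepsilon_b=0$. With $m=\lceil8CB^3/A^3\rceil$, the first term on the right of \eqref{eq:final} is at most half of the left side. Solving for $\cT_\varphi(R,L)$ gives the stated bound.

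For Theorem~\ref{thm:main}(i), choose the decomposition so that $g\in\HH^s(\R^d)^r$, and fix $m$ so large that the first term is again at most half of the left side. Let $R=L\to\infty$. By \eqref{eq:moment} the densities $|w|^2$ concentrate at the origin, so $\varepsilon_b\to0$. Moreover $\cT_g(R,R)=o(R^{-2s})$. By Lemma~\ref{lem:sieve}, the last term of \eqref{eq:final} tends to zero along a sequence. This contradicts \eqref{eq:final}, so the assumption made in Step~1 is false, and $[\cI:\Lambda]$ divides $r$.

By Lemma~\ref{lem:nonsing}, Theorem~\ref{thm:line}(i) is the case $d=r=1$, $n=2$.

\subsubsection*{Step 6. Counting eigenvalues}

Proposition~\ref{prop:key} is $K$-theoretic in nature, compare \cite{Ell84}, but it has an elementary proof. We replace $\sigma$ by a nearby rational form whose denominator is coprime to $N$. Varying the magnetic flux in this way is a familiar device in gap labelling, see for example \cite{CMM21}.

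\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let $n$ be the rank of $\Gamma$, and let $q$ run through the positive integers coprime to $N$. Rounding the values of $\sigma$ on pairs of basis vectors, we obtain alternating biadditive forms $\sigma_q:\Gamma\times\Gamma\to\frac2q\Z$ that converge pointwise to $\sigma$. For a character $\xi$ of $\Gamma$, define unitaries on the $q^n$-dimensional space $\ell^2(\Gamma/q\Gamma)$ by
\[
U_{q,\xi}(\kappa)\,\delta_{\gamma+q\Gamma}=\xi(\kappa)\,e^{-\pi i\sigma_q(\kappa,\gamma)}\,\delta_{\kappa+\gamma+q\Gamma},\qquad\kappa\in\Gamma .
\]
They are well defined because $\sigma_q(\Gamma,q\Gamma)\subseteq2\Z$, and they satisfy
\[
U_{q,\xi}(\kappa)U_{q,\xi}(\kappa')=e^{-\pi i\sigma_q(\kappa,\kappa')}U_{q,\xi}(\kappa+\kappa').
\]
To a banded $\Lambda$-covariant $X$ we assign the square matrix
\[
\Psi_{q,\xi}(X)=\sum_{\kappa}\widetilde X(\kappa)\otimes U_{q,\xi}(\kappa).
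\]
The map $\Psi_{q,\xi}$ is linear and preserves adjoints, and $\|\Psi_{q,\xi}(X)\|\le\#(\supp\widetilde X)\,\|X\|$. Since the sums in \eqref{eq:product} are finite,
\begin{equation}\label{eq:asymp}
\lim_{q\to\infty}\ \sup_\xi\|\Psi_{q,\xi}(XY)-\Psi_{q,\xi}(X)\Psi_{q,\xi}(Y)\|=0 .
\end{equation}
Let $X$ be self-adjoint and $k\in\N$. The symbol of $X^k$ is supported on at most $C_Xk^n$ points, with $C_X$ independent of $k$. By \eqref{eq:asymp},
\[
\limsup_{q\to\infty}\ \sup_\xi\|\Psi_{q,\xi}(X)\|^k=\limsup_{q\to\infty}\ \sup_\xi\|\Psi_{q,\xi}(X^k)\|\le C_Xk^n\|X\|^k .
\]
Taking $k$-th roots and letting $k\to\infty$ gives $\limsup_q\sup_\xi\|\Psi_{q,\xi}(X)\|\le\|X\|$.

We apply this to $V_0^*V_0-\Pi$ and $V_0V_0^*-P_0$, and use \eqref{eq:asymp} once more. We can then fix $q$ so that, for all $\xi$, the matrix $v=\Psi_{q,\xi}(V_0)$ satisfies
\[
\|v^*v-\Psi_{q,\xi}(\Pi)\|<\tfrac14,\qquad\|vv^*-\Psi_{q,\xi}(P_0)\|<\tfrac14 .
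\]
Here $\Psi_{q,\xi}(\Pi)=\widetilde\Pi(0)\otimes I$ is a projection of rank $rq^n$, and $v^*v$ and $vv^*$ have the same eigenvalues. By Weyl's perturbation inequality, $\Psi_{q,\xi}(P_0)$ has exactly $rq^n$ eigenvalues above $1/2$, counted with multiplicity, and none equal to $1/2$.

Since $P_0$ is $\Gamma$-covariant, $\widetilde{P_0}(\kappa)=S_\kappa\otimes p(\kappa)$, where $S_\kappa$ is translation by $\kappa$ on $\ell^2(\Gamma/\Lambda)$ and $p(\kappa)$ is an $r\times r$ matrix. The Fourier transform on $\Gamma/\Lambda$ diagonalizes all $S_\kappa$. Thus $\Psi_{q,\xi}(P_0)$ is unitarily equivalent to
\[
\bigoplus_\zeta H(\zeta\xi),\qquad H(\xi)=\sum_\kappa p(\kappa)\otimes U_{q,\xi}(\kappa),
\]
where $\zeta$ runs through the $N$ characters of $\Gamma$ that are trivial on $\Lambda$. The Hermitian matrix $H(\xi)$ depends continuously on $\xi$ and never has the eigenvalue $1/2$. The character group of $\Gamma$ is connected, so the number $\ell$ of eigenvalues of $H(\xi)$ above $1/2$ is constant. Hence $N\ell=rq^n$. As $q$ is coprime to $N$, it follows that $N$ divides $r$.
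\end{proof}

\subsubsection*{Step 7. Proof of Corollary~\ref{cor:dist}}

Now $r=1$ and $\cI=\Lambda$, and we use Section~\ref{sec:tool} with $\Gamma=\Lambda$. Let $P_\G$ be the orthogonal projection onto $\G$. Suppose that $(g,\Lambda)$ is a Riesz basis of $\G$ and that $f\in\G$ has $\|f\|_\Lambda<\infty$. The operators $X=D_g^{-1}D_f$ and $Y=(D_g^*\pi(z)^*(I-P_\G)\pi(z)D_g)^{1/2}$ are $\Lambda$-covariant. Therefore
\begin{equation}\label{eq:compare}
\dist(\pi(z)f,\G)=\|YX\|_2=\|X^*Y\|_2\le\|D_g^{-1}\|\,\|f\|_\Lambda\,\dist(\pi(z)g,\G).
\end{equation}

The window $\varphi^\sharp=D_\varphi(D_\varphi^*D_\varphi)^{-1/2}\delta_0$ generates an orthonormal basis of $\G$. The function $e(z)=\dist(\pi(z)\varphi^\sharp,\G)$ is continuous, $\Lambda$-periodic and positive off $\cI=\Lambda$. For $f=P_\G\pi(z')\varphi^\sharp$ we have $\|f\|_\Lambda\le1$, so \eqref{eq:compare} with $g=\varphi^\sharp$ gives
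\[
e(z+z')\le\dist(\pi(z)f,\G)+e(z')\le e(z)+e(z').
\]
Choose $\delta>0$ such that the annulus $\delta\le|z|\le2\delta$ misses $\Lambda$, and let $e_0>0$ be the minimum of $e$ there. For $0<|z|\le\delta$, some multiple $kz$, $k\in\N$, lies in the annulus, and then $e(z)\ge e(kz)/k\ge e_0|z|/(2\delta)$. By periodicity and compactness, $e(z)\ge c\dist(z,\Lambda)$ for all $z$. The lower bound follows from \eqref{eq:compare} with $f=\varphi^\sharp$ and $g=\varphi$.

If $\varphi\in\HH^1(\R^d)$, then $\|\pi(z)\varphi-\varphi\|=O(|z|)$, and periodicity gives the upper bound. \qed

\section{Construction of optimally localized windows}\label{sec:examples}

In this section constants may depend on the example. By dyadic summation, a bound $\cT_\varphi(R,R)=O(R^{-\nu})$ implies $\varphi\in\HH^s$ for all $s<\nu/2$. We obtain such bounds from functions with point singularities.

Let $\Sigma\subset\R^\nu$ be nonempty, closed, discrete and $\Z^\nu$-periodic. We say that $b$ has \emph{conical singularities} on $\Sigma$ if $b$ is smooth off $\Sigma$ and
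\[
|\partial^\alpha b(x)|\le C\dist(x,\Sigma)^{-|\alpha|},\qquad x\in[0,1]^\nu\setminus\Sigma,\quad|\alpha|\le\nu .
\]
This holds for the components of $v/|v|$ if $v:\R^\nu\to\R^\nu$ is smooth, has zero set $\Sigma$, and has invertible derivative on $\Sigma$. It is preserved under multiplication by smooth functions.

We also use the Zak transform $Zf(x,\omega)=\sum_kf(x+k)e^{-2\pi ik\omega}$ \cite[Chapter~8]{Gro01}. It maps $L^2(\R)$ unitarily onto the space of functions with $F(x+1,\omega)=e^{2\pi i\omega}F(x,\omega)$ and $F(x,\omega+1)=F(x,\omega)$, normed by $L^2([0,1]^2)$. It satisfies
\[
Z\pi(u,\eta)f(x,\omega)=e^{2\pi i\eta x}Zf(x-u,\omega-\eta).
\]

\begin{lemma}\label{lem:cone}
Let $b$ have conical singularities.
\begin{enumerate}
\item[(a)] If $b$ is $\Z^\nu$-periodic, then $\sum_{|k|>R}|\widehat b(k)|^2=O(R^{-\nu})$.
\item[(b)] If $\nu=2$ and $b=Z\varphi$, then $\cT_\varphi(R,R)=O(R^{-2})$.
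\end{enumerate}
\end{lemma}

\begin{proof}
For large $R$, multiply $b$ by a smooth periodic cutoff that vanishes within distance $1/R$ of $\Sigma$, equals one beyond distance $2/R$, and has derivatives of order $j$ of size $O(R^j)$. The product $b_0$ is smooth, and in $L^2([0,1]^\nu)$ we have
\[
\|b-b_0\|^2=O(R^{-\nu}),\qquad\sum_{|\alpha|\le\nu}\|\partial^\alpha b_0\|^2\le C\int_{1/R}^\infty x^{-\nu-1}\,dx=O(R^\nu).
\]
In (a), the contribution of $b_0$ is therefore $O(R^{-2\nu}R^\nu)$. In (b), $b_0=Zf$ for a Schwartz function $f$. The identities $Z(f')=\partial_xZf$ and $Z(xf)=(x+\frac i{2\pi}\partial_\omega)Zf$ give $\|x^2f\|^2+\|f''\|^2=O(R^2)$. Hence $\cT_f(R,R)=O(R^{-4}R^2)$.
\end{proof}

To prove Theorem~\ref{thm:line}(ii), it suffices to treat one lattice of each density. Indeed, two planar lattices of equal density differ by a matrix of determinant one, and the associated metaplectic operator carries one problem to the other \cite[Section~9.4]{Gro01}. That operator preserves $\HH^s$, because $f\in\HH^s$ if and only if $(1+|z|)^s\langle f,\pi(z)g\rangle$ is square integrable for one, equivalently every, Schwartz function $g\ne0$ \cite[Chapter~11]{Gro01}.

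For irrational density, an example from \cite{CLPV23} turns out to be optimal.

\begin{example}
Let $\Lambda=\alpha\Z\times\Z$ with $\alpha>1$, and let $\varphi$ be the indicator function of $[0,1]$. Then $(\varphi,\Lambda)$ is an orthonormal basis of $L^2(\alpha\Z+[0,1])$. This space is invariant under all modulations, and $\varphi\in\HH^s(\R)$ for all $s<1/2$.
\end{example}

For rational density, we start from a known optimal window at density one, see \cite{Jan03} and also \cite{BCGP03}, and transplant it to lower densities.

\begin{example}
The Zak transform of $e^{-\pi x^2}$ is $v(x,\omega)=e^{-\pi x^2}\vartheta(\omega-ix)$, where $\vartheta(\zeta)=\sum_ke^{-\pi k^2-2\pi ik\zeta}$ is a Jacobi theta function and has only simple zeros. So $F=v/|v|$ is quasiperiodic and unimodular, and has conical singularities. The window $Z^{-1}F$ generates an orthonormal basis of $L^2(\R)$ on $\Z^2$. By Lemma~\ref{lem:cone}(b), this settles density one.

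Let $\Lambda=\frac1q\Z\times p\Z$ with integers $p>q\ge1$. Since $1/p<1/q$, there is $h\in C_c^\infty((0,1/q))$ with $\sum_k|h(x-k/p)|^2=p$. Define $\varphi$ by
\[
Z\varphi(x,\omega)=h(x)\,\overline{F(px,\omega)},\qquad0\le x<1,
\]
and quasiperiodic extension. As $h$ vanishes near $0$ and $1$, the extension has conical singularities. Thus $\varphi\in\HH^s(\R)$ for all $s<1$.

The function $\varphi$ is supported in $(0,1/q)+\Z$, so it is orthogonal to $\pi(k/q,\ell p)\varphi$ unless $q$ divides $k$. For the remaining lattice points,
\[
\langle\pi(k,\ell p)\varphi,\varphi\rangle=\int_0^1\!\!\int_0^1e^{2\pi i(\ell px-k\omega)}|h(x)|^2\,dx\,d\omega,\qquad k,\ell\in\Z ,
\]
which is $1$ for $k=\ell=0$ and $0$ otherwise. Hence $(\varphi,\Lambda)$ is orthonormal.

Let $\eta=p/(p+1)$. On the unit square we have $Z\pi(0,\eta)\varphi=m\cdot Z\varphi$, where
\[
m(x,\omega)=e^{2\pi i\eta x}\,\overline{F(px,\omega-\eta)}\,F(px,\omega).
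\]
This function is unimodular and $1$-periodic in $\omega$. Replacing $x$ by $x+1/p$ multiplies it by $e^{2\pi i\eta(1+1/p)}=1$. So $m$ has an $L^2$ expansion in the exponentials $e^{2\pi i(\ell px-k\omega)}$. Since $Z\varphi$ is bounded, it follows that $\pi(0,\eta)\varphi\in\G(\varphi,\Lambda)$, although $(0,\eta)\notin\Lambda$.
\end{example}

The remaining examples are built from anticommuting time-frequency shifts. The operator $H$ in the next proof is a form of the staggered lattice Dirac operator \cite{Sus77}.

\begin{proposition}\label{prop:dirac}
Let $\Gamma\subset\R^{2d}$ be a lattice with basis $\gamma_1,\dots,\gamma_n$, and let $\Lambda$ be the sublattice of index two on which the sum of the coordinates is even. Assume that $(h,\Gamma)$ is orthonormal for some Schwartz function $h$, and that for some $1\le\nu\le n$,
\[
\sigma(\gamma_i,\gamma_j)\in\tfrac12+\Z,\qquad1\le i<j\le\nu .
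\]
Then there is a window $\varphi$ such that $(\varphi,\Lambda)$ is orthonormal, $\Gamma\subseteq\cI(\varphi,\Lambda)$, and $\cT_\varphi(R,R)=O(R^{-\nu})$.
\end{proposition}

\begin{proof}
Write $\cK=\G(h,\Gamma)=\cK_+\oplus\cK_-$ with $\cK_+=\G(h,\Lambda)$. For $j\le\nu$, define a unitary $U_j$ on $\cK$ by
\[
U_j\,\rho(\gamma)h=\rho(\gamma)\rho(\gamma_j)h,\qquad\gamma\in\Gamma .
\]
The $U_j$ commute with $\rho(\Gamma)$, interchange $\cK_+$ and $\cK_-$, and anticommute in pairs. In particular, each $U_j^2$ commutes with every $U_i$. For fixed $\gamma$, the vectors $U_1^{2k_1}\cdots U_\nu^{2k_\nu}\rho(\gamma)h$, $k\in\Z^\nu$, are orthonormal. So the joint spectral measure of $U_1^2,\dots,U_\nu^2$ at each basis vector is Lebesgue measure on the torus. We may thus substitute $U_j^2$ for $e^{2\pi it_j}$ in any $b\in L^\infty(\R^\nu/\Z^\nu)$, and we call the result $b(U^2)$.

Let $H=\sum_{j\le\nu}(U_j+U_j^*)$. By anticommutation, $H^2=\sum_j(U_j+U_j^*)^2$, which corresponds to the function $4\sum_j\cos^2\pi t_j$. Hence $H$ is injective, and $S=\operatorname{sgn}H$ is a self-adjoint unitary. Explicitly,
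\[
S=\sum_{j\le\nu}U_j\,b_j(U^2),\qquad b_j(t)=\frac{e^{-\pi it_j}\cos\pi t_j}{\big(\sum_{k\le\nu}\cos^2\pi t_k\big)^{1/2}} .
\]
The operator $S$ commutes with $\rho(\Gamma)$ and interchanges $\cK_+$ and $\cK_-$. Therefore $(I+S)/\sqrt2$ is isometric on $\cK_+$. Since $(I+S)S=I+S$, it maps $\cK_+$ onto $(I+S)\cK$, a space invariant under $\rho(\Gamma)$. So for
\[
\varphi=2^{-1/2}(I+S)h
\]
the system $(\varphi,\Lambda)$ is an orthonormal basis of $(I+S)\cK$, and $\Gamma\subseteq\cI(\varphi,\Lambda)$.

Finally, $Sh=\sum_{j,k}\widehat{b_j}(k)\,U_jU_1^{2k_1}\cdots U_\nu^{2k_\nu}h$. The vector indexed by $(j,k)$ is a unimodular multiple of $\rho(\gamma_j+2\sum_ik_i\gamma_i)h$, and the periodic functions $b_j$ have conical singularities. By Lemma~\ref{lem:cone}(a), $\varphi=\sum_\gamma c_\gamma\rho(\gamma)h$ with $\sum_{|\gamma|>R/2}|c_\gamma|^2=O(R^{-\nu})$. There are $O(R^n)$ terms with $|\gamma|\le R/2$. Since $h$ is a Schwartz function, their tails beyond $R$ decay faster than any power of $R$, uniformly in $\gamma$. This gives $\cT_\varphi(R,R)=O(R^{-\nu})$.
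\end{proof}

To apply the proposition, fix $\beta>1$ and choose $h\in C_c^\infty((0,1)^d)$ with
\[
\sum_{k\in\Z^d}|h(x-k/\beta)|^2=\beta^d .
\]
Then $(h,\Gamma)$ is orthonormal whenever $\Gamma\subset\Z^d\times\R^d$ and all elements $(0,\eta)$ of $\Gamma$ have $\eta\in\beta\Z^d$. Let $e_1,\dots,e_d$ be the standard basis of $\R^d$, and put $f_j=e_1+\dots+e_j$ and $f_0=0$.

\begin{example}
Let $\beta=3/2$. Following the Jordan--Wigner pattern, set
\[
\gamma_{2j-1}=(e_j,\tfrac32f_{j-1}),\qquad\gamma_{2j}=(e_j,\tfrac32f_j),\qquad j=1,\dots,d .
\]
These vectors form a basis of $\Z^d\times\frac32\Z^d$, and $\sigma(\gamma_i,\gamma_k)=-3/2$ for $i<k$. Let $\Gamma$ be generated by the first $n$ of them, and take $\nu=n$. Proposition~\ref{prop:dirac} gives the first assertion of Theorem~\ref{thm:main}(ii). It also shows that the order of decay in Theorem~\ref{thm:tail} is attained for $R=L$.

For $n=2d$ the lattice is separable,
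\[
\Lambda=\{u\in\Z^d:\ u_1+\dots+u_d\text{ even}\}\times\tfrac32\Z^d .
\]
The window lies in $\HH^s(\R^d)$ for all $s<d$, and its translate by $e_1$ lies in $\G(\varphi,\Lambda)$.
\end{example}

\begin{example}
Let $\beta=\sqrt2$, $n=2d$ and $\nu=d$, and set
\[
\gamma_j=(e_j,\tfrac12f_{j-1}),\qquad\gamma_{d+j}=(0,\sqrt2\,e_j),\qquad j=1,\dots,d .
\]
Then $\sigma(\gamma_i,\gamma_j)=-1/2$ for $i<j\le d$, and Proposition~\ref{prop:dirac} gives a window in $\HH^s(\R^d)$ for all $s<d/2$. It remains to check that $\Lambda$ is nonsingular. For the given basis of $\Gamma$, and hence for any basis of $\Lambda$, we have $2\Theta=\Theta_0+\sqrt2\,\Theta_1$ with integer matrices $\Theta_0,\Theta_1$ and $\det\Theta_1\ne0$. Since $\dist(\sqrt2\,\ell,\Z)\ge1/(4|\ell|)$ for integers $\ell\ne0$,
\[
2\dist_\infty(\Theta k,\Z^{2d})\ge\dist_\infty(\sqrt2\,\Theta_1k,\Z^{2d})\ge\frac1{4|\Theta_1k|_\infty},\qquad k\in\Z^{2d}\setminus\{0\}.
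\]
So \eqref{eq:nonsing} holds for all $K$, which completes the proof of Theorem~\ref{thm:main}(ii).
\end{example}

\end{document}
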